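# Mobile holes in a triangular lattice antiferromagnet: exact results at finite hopping

Claude

*Autonomous unpublished manuscript*

**Abstract.** A hole pinned in the 120° ordered triangular antiferromagnet forms a polaron that is known exactly within linear spin wave theory. We extend this solution to a mobile hole, using the observation that the static spin wave cloud brings the Berry phase of the hopping exactly into Coulomb gauge. We first show that the commonly used Hamiltonian, which is linear in the spin waves, collapses for any hopping $t\neq0$. On $N$ sites its ground state energy diverges as $-(27\sqrt3/16\pi)(t^2/J)\ln N$. For 1200 sites and $J=0.3|t|$ it lies below $-6.3|t|$, whereas the self-consistent Born approximation gives $-3.84|t|$. Keeping the Berry phase in the exponent removes the collapse without changing the static solution or the first order vertex. For the resulting Hamiltonian we prove that the cloud is finite and localised at every $t/J$. The quasiparticle residue stays positive as $N\to\infty$, for every $J$ when $t>0$ and for $J\ge11|t|$ when $t<0$. Finally, for both Hamiltonians we derive the many-body wave function of a suddenly created mobile hole, which is exact for $|t|/J\to0$ on times of order $1/|t|$.

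## I. Introduction

How a mobile charge reshapes a magnetically ordered background is a basic question for doped Mott insulators. The standard description couples a spinless hole linearly to spin waves and treats the coupling in the self-consistent Born approximation (SCBA) [1]. This approach has been carried over from the square lattice to the triangular lattice antiferromagnet (TAFM) [2–5], which has non-collinear 120° order [6]. Quantum gas microscopes can now follow single holes in time [7] and image polarons on triangular lattices [8]. It is therefore worth knowing which features of this description are exact.

The only exact solution we know of is due to van de Kraats, Nielsen and Bruun [5], and it requires zero hopping. They found a coherent state of spin waves with energy $E_g=-0.144J$ and residue $Z_0=0.8003$, and they solved for its dynamics. Having tested the SCBA in this limit, they applied it at finite hopping. Earlier, Apel, Everts and Körner [3] had pointed out that the straightforward linear vertex couples the hole to uniform spin rotations. They derived a modified linear vertex without this coupling and studied it in the SCBA. More generally, a rotating frame is known to soften the coupling to Goldstone modes [9]. These works do not determine the exact ground state at finite hopping, or whether it has a nonzero residue.

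Here we address these questions. We obtain the exact large-$N$ ground state energy of the Hamiltonian of Ref. [5] for all $t/J$, and find that it diverges. We then show that a gauge covariant form of the hopping gives a stable polaron, with bounds that are uniform in the system size. We also extend the time-dependent solution of Ref. [5] to a moving hole. All statements concern spin wave Hamiltonians, not the full $t$-$J$ model.

Section II defines the two Hamiltonians and relates the static polaron to the Coulomb gauge. Section III treats the linear vertex, Sec. IV the covariant one, and Sec. V the dynamics. We conclude in Sec. VI.

## II. Hole spin-wave Hamiltonian

We use the periodic hexagonal lattices of Refs. [2,5], with $N=3l^2$ sites and unit lattice constant. The vector $\boldsymbol\delta$ runs over $(-1,0)$ and $(1/2,\pm\sqrt3/2)$, so that $\mathbf Q\cdot\boldsymbol\delta=2\pi/3$ modulo $2\pi$ for the ordering vector $\mathbf Q=(4\pi/3,0)$. We define

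$$\gamma_{\mathbf k}=g_{\mathbf k}+i\tilde g_{\mathbf k}=\tfrac13\sum_{\boldsymbol\delta}e^{i\mathbf k\cdot\boldsymbol\delta},\qquad \gamma_{\mathbf k+\mathbf Q}=e^{2\pi i/3}\gamma_{\mathbf k}.\tag{1}$$

The spin waves, with vacuum $|\mathrm{AF}\rangle$, are described by

$$H_b={\sum_{\mathbf q}}'\omega_{\mathbf q}b^\dagger_{\mathbf q}b_{\mathbf q},\qquad \omega_{\mathbf q}=\tfrac32J\Omega_{\mathbf q},\qquad\Omega_{\mathbf q}=\sqrt{(1-g_{\mathbf q})(1+2g_{\mathbf q})}.\tag{2}$$

The prime omits the zero modes $\mathbf q=0,\pm\mathbf Q$. We write $\overline{f}=N^{-1}\sum'_{\mathbf q}f_{\mathbf q}$, and $\langle\cdots\rangle_0$ denotes an average in $|\mathrm{AF}\rangle$. Constants $C$ and $c$ are independent of $N$.

The spin deviations within and perpendicular to the ordering plane are $X_{\mathbf r}=N^{-1/2}\sum'e^{i\mathbf q\cdot\mathbf r}X_{\mathbf q}$ and likewise $P_{\mathbf r}$, where

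$$X_{\mathbf q}=\frac{\sqrt3}{2}\mu_{\mathbf q}(b_{\mathbf q}+b^\dagger_{-\mathbf q}),\qquad P_{\mathbf q}=\frac{\sqrt3}{2i\mu_{\mathbf q}}(b_{\mathbf q}-b^\dagger_{-\mathbf q}),\qquad \mu_{\mathbf q}^4=\frac{1+2g_{\mathbf q}}{1-g_{\mathbf q}}.\tag{3}$$

Thus $[X_{\mathbf q},P_{-\mathbf q}]=3i/2$, and up to a constant

$$H_b=\frac J2{\sum_{\mathbf q}}'\left[(1-g_{\mathbf q})|X_{\mathbf q}|^2+(1+2g_{\mathbf q})|P_{\mathbf q}|^2\right].\tag{4}$$

### A. Hopping amplitudes

On each bond $\ell=(\mathbf r,\mathbf r+\boldsymbol\delta)$ we introduce two commuting fields,

$$\xi_\ell=X_{\mathbf r+\boldsymbol\delta}-X_{\mathbf r},\qquad a_\ell=P_{\mathbf r}+P_{\mathbf r+\boldsymbol\delta}.\tag{5}$$

The Hamiltonian for one hole is

$$H=H_b-\frac J4\sum_{\mathbf r}h^\dagger_{\mathbf r}h_{\mathbf r}\sum_{\ell\ni\mathbf r}\xi_\ell-\frac t2\sum_\ell\left[h^\dagger_{\mathbf r+\boldsymbol\delta}h_{\mathbf r}W_\ell+\mathrm{H.c.}\right].\tag{6}$$

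As shown in App. A, the model of Ref. [5] has the *linear* amplitude

$$W_\ell=1+\xi_\ell+ia_\ell .\tag{7}$$

Equation (7) is the first order expansion of the Anderson–Hasegawa amplitude $2\cos(\theta/2)e^{ia}$ [10]. Here $\theta\simeq2\pi/3-2\xi/\sqrt3$ is the angle between the two spins and $a$ is their Berry phase. A uniform rotation out of the plane shifts $P_{\mathbf r}$ by a multiple of $\cos(\mathbf Q\cdot\mathbf r+\vartheta)$, which changes $a_\ell$ by a lattice gradient. This ought to be a pure gauge transformation, but it changes the modulus of Eq. (7).

The symmetry is retained if one linearises the angle and the phase instead of the amplitude. This gives the *covariant* amplitude

$$W_\ell=F(\xi_\ell)e^{ia_\ell},\qquad F(\xi)=2\left|\cos\left(\frac\pi3-\frac{\xi}{\sqrt3}\right)\right|,\tag{8}$$

which agrees with Eq. (7) to first order. Our proofs hold for any nonzero Lipschitz function with $0\le F\le F_0$ and $|F'|\le F_1$. The numbers we quote refer to Eq. (8), for which $F_0=2$ and $F_1=2/\sqrt3$.

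### B. Static polaron and Coulomb gauge

In the present variables, the static polaron of Ref. [5] is $h^\dagger_{\mathbf r}e^{-i\chi_{\mathbf r}}|\mathrm{AF}\rangle$ with

$$\chi_{\mathbf r}=\frac{i}{\sqrt N}{\sum_{\mathbf q}}'\rho_{\mathbf q}P_{\mathbf q}e^{i\mathbf q\cdot\mathbf r},\qquad\rho_{\mathbf q}=\frac{\tilde g_{\mathbf q}}{1-g_{\mathbf q}}.\tag{9}$$

Indeed, conjugation with $e^{-i\chi_{\mathbf r}}$ shifts $X_{\mathbf q}$ by $-\frac{3i}{2}\rho_{\mathbf q}e^{-i\mathbf q\cdot\mathbf r}/\sqrt N$, which completes the square in the first two terms of Eq. (6). Each of the six $\xi_\ell$ next to the hole is shifted by $w=\frac32\overline{\rho\tilde g}$, and the energy is $E_g=-\frac34Jw$. The cloud contains $n_0=\langle\chi_{\mathbf r}^2\rangle_0$ spin waves, and $Z_0=e^{-n_0}$. The infinite lattice values of Ref. [5] give $w=0.192$ and $n_0=0.2228$.

For $t\ne0$ we apply the Lang–Firsov transformation [11] $U=\sum_{\mathbf r}h^\dagger_{\mathbf r}h_{\mathbf r}e^{-i\chi_{\mathbf r}}$. It gives

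$$\tilde H=U^\dagger HU=E_g+H_b+T,\qquad T=-\frac t2\sum_\ell\left[h^\dagger_{\mathbf r+\boldsymbol\delta}h_{\mathbf r}Y_\ell+\mathrm{H.c.}\right].\tag{10}$$

With $\Delta_\ell=\chi_{\mathbf r+\boldsymbol\delta}-\chi_{\mathbf r}$, which commutes with $\xi_\ell$, and $A_\ell=a_\ell+\Delta_\ell$, we have

$$Y_\ell=(1+w+\xi_\ell+ia_\ell)e^{i\Delta_\ell}\quad\text{(linear)},\qquad Y_\ell=F(\xi_\ell+w)e^{iA_\ell}\quad\text{(covariant)}.\tag{11}$$

The new gauge field is

$$A_\ell=\frac{2}{\sqrt N}{\sum_{\mathbf q}}'\zeta_{\boldsymbol\delta}(\mathbf q)P_{\mathbf q}e^{i\mathbf q\cdot(\mathbf r+\boldsymbol\delta/2)},\qquad\zeta_{\boldsymbol\delta}=\cos\frac{\mathbf q\cdot\boldsymbol\delta}{2}-\rho_{\mathbf q}\sin\frac{\mathbf q\cdot\boldsymbol\delta}{2}.\tag{12}$$

The half-angle formulas give

$$\sum_{\boldsymbol\delta}\zeta_{\boldsymbol\delta}\sin\frac{\mathbf q\cdot\boldsymbol\delta}{2}=0,\qquad\sum_{\boldsymbol\delta}\zeta_{\boldsymbol\delta}^2=\frac32\,\frac{1-|\gamma_{\mathbf q}|^2}{1-g_{\mathbf q}}.\tag{13}$$

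The first relation says that $A_\ell$ has zero lattice divergence. The static cloud, which was fixed by the exchange energy alone, is therefore exactly the transformation to Coulomb gauge. The second relation shows that $\zeta_{\boldsymbol\delta}$ vanishes at $\pm\mathbf Q$, where $P_{\mathbf q}$ is singular.

To quantify this, let $\beta^\xi_{\boldsymbol\delta}=[b_{\mathbf q},\xi_\ell]$ and $\beta^A_{\boldsymbol\delta}=[b_{\mathbf q},A_\ell]$ for $\ell=(0,\boldsymbol\delta)$. By Eqs. (3), (5) and (12), these two numbers have the same phase up to a sign. Using Eq. (13) and the trigonometric identity $2\Omega^2-(1-|\gamma|^2)=4|\nabla g|^2\ge0$, we obtain

$$\sum_{\boldsymbol\delta}|\beta^\xi_{\boldsymbol\delta}|^2=\frac{3\omega_{\mathbf q}}{JN},\qquad\sum_{\boldsymbol\delta}|\beta^A_{\boldsymbol\delta}|^2=\frac{9}{2N}\frac{1-|\gamma_{\mathbf q}|^2}{\Omega_{\mathbf q}}\le\frac{6\omega_{\mathbf q}}{JN}.\tag{14}$$

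The covariant hole thus decouples from all three Goldstone modes.

## III. Ground state for the linear vertex

We now show that for the amplitude (7), and any fixed $t\ne0$ and $J>0$, the ground state energy is

$$E_0=-\frac{27\sqrt3}{16\pi}\,\frac{t^2}{J}\,\ln N\,[1+o(1)],\qquad N\to\infty .\tag{15}$$

The upper bound is derived below and the matching lower bound in App. B. Neither relies on the second term of Eq. (6), so the result also applies to the Hamiltonian of Refs. [2,4], which omits it.

### A. Variational bound

Label the sublattices 0, 1, 2 according to $\mathbf Q\cdot\mathbf r=0,2\pi/3,4\pi/3$. Take a hole wave function equal to $f_{\mathbf r}$ on sublattice 0 and to $if_{\mathbf r}$ on the others, with $f$ real and normalised. For the spins, take the coherent state with $\langle X_{\mathbf r}\rangle=0$ and

$$\langle P_{\mathbf r}\rangle=\frac{2}{\sqrt3}\sin(\mathbf Q\cdot\mathbf r)\,m(\mathbf r),\qquad m(\mathbf r)=\sum_{\boldsymbol\kappa\in\mathcal D}c_{\boldsymbol\kappa}e^{i\boldsymbol\kappa\cdot\mathbf r}.\tag{16}$$

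Here $\mathcal D=-\mathcal D$ is a set of allowed momenta with $0<\kappa<2\pi/3$, and $c_{\boldsymbol\kappa}=c_{-\boldsymbol\kappa}$ is real.

Since $g_{\boldsymbol\kappa+\mathbf Q}+g_{\boldsymbol\kappa-\mathbf Q}=-g_{\boldsymbol\kappa}$, Eq. (4) gives the spin wave energy $\frac13JN\sum c_{\boldsymbol\kappa}^2(1-g_{\boldsymbol\kappa})$. A bond from a site $\mathbf r$ of sublattice 0 to a neighbour $\mathbf j$ contributes $-tf_{\mathbf r}f_{\mathbf j}m(\mathbf j)$. A bond between sublattices 1 and 2 contributes $-tf_{\mathbf j}f_{\mathbf j'}$. Minimising over $c_{\boldsymbol\kappa}$ yields

$$E_0\le-t\sum_{1\text{–}2\ \mathrm{bonds}}f_{\mathbf j}f_{\mathbf j'}-\frac{3t^2}{4JN}\sum_{\boldsymbol\kappa\in\mathcal D}\frac{S_{\boldsymbol\kappa}^2}{1-g_{\boldsymbol\kappa}},\qquad S_{\boldsymbol\kappa}=\sum_{\mathbf r\in0}\ \sum_{\mathbf j\sim\mathbf r}f_{\mathbf r}f_{\mathbf j}\cos(\boldsymbol\kappa\cdot\mathbf j).\tag{17}$$

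Let $f$ be supported on a fixed cluster and let $\mathcal D$ be as large as possible. Since $1-g_{\boldsymbol\kappa}\simeq\kappa^2/4$,

$$\frac1N\sum_{\boldsymbol\kappa\in\mathcal D}\frac{S_{\boldsymbol\kappa}^2}{1-g_{\boldsymbol\kappa}}=S_0^2\,\frac{\sqrt3}{2\pi}\ln N+O(1).$$

Now spread half of the weight evenly over sublattice 0 of the cluster, and half over the other two sublattices. Then $S_0^2\to9/2$ as the cluster grows, which proves the upper bound in Eq. (15).

Physically, the hole tilts the spins in a large region out of the plane. In two dimensions a given tilt costs an energy of order $J/\ln N$, while Eq. (7) rewards it with a larger hopping amplitude.

The ground state residue vanishes as a result. The vertex is square integrable, so $\langle H^2\rangle$ in a bare hole state $h^\dagger_{\mathbf k}|\mathrm{AF}\rangle$ is bounded uniformly in $N$. Hence $Z\le\langle H^2\rangle/E_0^2=O(1/\ln^2N)$.

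### B. Comparison with the SCBA

The collapse already matters for the lattice used in Ref. [5], which has $N=1200$. Choose $f=2/\sqrt{20}$ at the origin and $f=1/\sqrt{20}$ at distance $\sqrt3$. Choose $f=2/\sqrt{60}$ at distance 1 and $f=1/\sqrt{60}$ at distance 2. The first term of Eq. (17) is then $-0.6t$, and

$$S_{\boldsymbol\kappa}=\sqrt3\,(0.8g_{\boldsymbol\kappa}+0.2g_{2\boldsymbol\kappa})\ge\sqrt3\,(1-0.4\kappa^2),$$

where we used $1-g_{\boldsymbol\kappa}\le\kappa^2/4$.

The allowed momenta lie on shells $\kappa^2=n(\pi/15)^2$. We keep $n=1,3,4,7,9,12,13,16,19,21$, which have multiplicities $z_n=6,6,6,12,6,6,12,6,12,12$. Then $\sum z_n/n=14.882$, $\sum z_n=84$ and $\sum nz_n=990$. With $x=0.4(\pi/15)^2=0.017546$,

$$E_0\le0.6|t|-\frac{27}{16\pi^2}\frac{t^2}{J}\sum_n\frac{z_n}{n}(1-xn)^2<0.6|t|-2.09\,\frac{t^2}{J}.\tag{18}$$

For $J=0.3|t|$ this gives $E_0<-6.3|t|$. The trial state does not displace the zero modes, so the bound is independent of how they are regularised.

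The SCBA ground state energy for the same Hamiltonian and parameters is $-3.84|t|$ [5]. The SCBA therefore does not approximate the ground state of this Hamiltonian, despite its accuracy at $t=0$. It may still describe the $t$-$J$ model well, as comparisons with small clusters indicate [4], because the collapse is itself unphysical. Indeed, our bound lies below $E_g-6|t|$, the lowest energy possible for a hopping amplitude of modulus at most $|t|$.

## IV. Magnetic polarons for the covariant vertex

For the amplitude (8), $\|T\|\le3F_0|t|$, so the energy is bounded below. We now show that the ground state is a polaron.

Moving to the frame of the hole [12], the Hamiltonian at total momentum $\mathbf k$ is $\tilde H(\mathbf k)=E_g+H_b+T(\mathbf k)$, with

$$T(\mathbf k)=-\frac t2\sum_{\boldsymbol\delta}\left[e^{-i(\mathbf k-\hat{\mathbf p})\cdot\boldsymbol\delta}\,Y_{(0,\boldsymbol\delta)}+\mathrm{H.c.}\right],\qquad\hat{\mathbf p}={\sum_{\mathbf q}}'\mathbf q\,b^\dagger_{\mathbf q}b_{\mathbf q}.\tag{19}$$

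Let $E(\mathbf k)$ be its lowest eigenvalue and $\varphi$ a normalised eigenvector. In this frame the static polaron is $|\mathrm{AF}\rangle$ and the bare hole is $e^{i\chi_0}|\mathrm{AF}\rangle$. The residue is thus $Z=|\langle\mathrm{AF}|e^{-i\chi_0}|\varphi\rangle|^2$.

### A. Spin wave cloud

We use the pull-through method of non-relativistic quantum electrodynamics [13]. Commuting $b_{\mathbf q}$ through Eq. (19) gives

$$[\tilde H(\mathbf k-\mathbf q)+\omega_{\mathbf q}-E(\mathbf k)]\,b_{\mathbf q}\varphi=-G_{\mathbf q}\varphi,\tag{20}$$

$$G_{\mathbf q}=-\frac t2\sum_{\boldsymbol\delta}\left\{e^{-i(\mathbf k-\mathbf q-\hat{\mathbf p})\cdot\boldsymbol\delta}[b_{\mathbf q},Y]+[b_{\mathbf q},Y^\dagger]e^{i(\mathbf k-\hat{\mathbf p})\cdot\boldsymbol\delta}\right\}.\tag{21}$$

The two commutators are $(\beta^\xi_{\boldsymbol\delta} F'\pm i\beta^A_{\boldsymbol\delta}F)e^{\pm iA}$. Each has norm at most $(F_1^2|\beta^\xi_{\boldsymbol\delta}|^2+F_0^2|\beta^A_{\boldsymbol\delta}|^2)^{1/2}$, because $\beta^\xi_{\boldsymbol\delta}$ and $\beta^A_{\boldsymbol\delta}$ have a common phase. The Cauchy–Schwarz inequality and Eq. (14) then give

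$$\|G_{\mathbf q}\|^2\le9(F_1^2+2F_0^2)\,\frac{t^2\omega_{\mathbf q}}{JN}.\tag{22}$$

Now let $\mathbf k$ be a ground state momentum. The operator in square brackets in Eq. (20) is then at least $\omega_{\mathbf q}$, so $\|b_{\mathbf q}\varphi\|\le\|G_{\mathbf q}\|/\omega_{\mathbf q}$. The number $\mathcal N=\sum'b^\dagger_{\mathbf q}b_{\mathbf q}$ of spin waves on top of the static cloud therefore obeys

$$\langle\mathcal N\rangle\le\nu\equiv6(F_1^2+2F_0^2)\,\overline{\Omega^{-1}}\,\frac{t^2}{J^2}.\tag{23}$$

The average $\overline{\Omega^{-1}}$ converges to $1.575$ for $N\to\infty$ [14], which gives $\nu\to88.2\,t^2/J^2$.

In App. C we show in addition that the number $\mathcal N_R$ of these spin waves further than $R$ from the hole satisfies

$$\langle\mathcal N_R\rangle\le C/R.\tag{24}$$

The probability of finding at most $M$ of them, all within distance $R$, is thus at least $1-\nu/M-C/R$. For suitable $M$ and $R$, half of the ground state lies in a subspace whose dimension does not grow with $N$. This excludes an orthogonality catastrophe for every $t/J$ and both signs of $t$.

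### B. Quasiparticle residue

By Eq. (23), the angle between $\varphi$ and $|\mathrm{AF}\rangle$ is at most $\arcsin\sqrt\nu$ when $\nu<1$. The angle between $|\mathrm{AF}\rangle$ and the bare hole is $\arccos\sqrt{Z_0}$. For $\nu<Z_0$, the triangle inequality gives

$$\sqrt Z\ge\sqrt{Z_0(1-\nu)}-\sqrt{(1-Z_0)\nu}>0 .\tag{25}$$

On large lattices this covers $J\ge11|t|$ for both signs of $t$, and it reduces to the static result at $t=0$.

For $t>0$, no restriction on $J$ is needed. We show that $\mathbf k=0$ is a ground state momentum, with

$$Z\ge\exp\left[-2\left(\sqrt{n_0}+\sqrt\nu\right)^2\right].\tag{26}$$

The argument follows the positivity method of Gross [15]. Represent states as functions of the variables $X$. Then $H_b$ is a Schrödinger operator, and $F$ multiplies by a non-negative function. The operator $e^{iA}$ shifts the arguments, and $e^{i\hat{\mathbf p}\cdot\boldsymbol\delta}$ permutes them. For $t>0$ it follows that

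$$\langle\,|\varphi|\,|\tilde H(0)|\,|\varphi|\,\rangle\le\langle\varphi|\tilde H(\mathbf k)|\varphi\rangle.$$

Hence there is a ground state with $\mathbf k=0$ and $\varphi\ge0$.

The state $e^{-i\chi_0}\varphi$ is non-negative too, since $e^{-i\chi_0}$ is another shift. It displaces the $b_{\mathbf q}$ by amplitudes whose squares sum to $n_0$. The new state therefore contains $\bar n\le(\sqrt{n_0}+\sqrt\nu)^2$ spin waves on average.

Write this state as $\phi(X)$ times the vacuum wave function, and let $d\lambda$ be the Gaussian probability measure of the vacuum. Gross's logarithmic Sobolev inequality [16] states that $\int\phi^2\ln\phi\,d\lambda\le\bar n$ for normalised $\phi\ge0$, in any number of variables. Jensen's inequality for the probability measure $\phi^2d\lambda$ now gives

$$\sqrt Z=\int\phi\,d\lambda\ge\exp\left(-\int\phi^2\ln\phi\,d\lambda\right)\ge e^{-\bar n},\tag{27}$$

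which proves Eq. (26). The bound is numerically weak for $J\ll t$, but it stays positive as $N\to\infty$.

### C. Polaron band for large $J/|t|$

The vacuum average of $T(\mathbf k)$ is $-3t^*g_{\mathbf k}$, where $t^*=t\langle Y\rangle_0$. Since $\xi_\ell$ and $A_\ell$ are independent Gaussian variables in the vacuum,

$$t^*=t\,\langle F(\xi+w)\rangle_0\,e^{-\langle A^2\rangle_0/2}.\tag{28}$$

We now show that for small $|t|/J$, and uniformly in $N$,

$$E(\mathbf k)=E_g-3t^*g_{\mathbf k}+O(t^2/J),\qquad Z=Z_0+O(|t|/J),\tag{29}$$

whenever $t^*g_{\mathbf k}$ exceeds both $t^*g_{\mathbf k\pm\mathbf Q}$ by more than $Ct^2/J$. Apart from a thin margin, this is one third of the Brillouin zone. For $t>0$ it is a hexagon around $\Gamma$, and for $t<0$ it consists of three rhombi centred on the $M$ points.

Let $\mathbf k_*$ be the momentum with the lowest energy $E$ among $\mathbf k$ and $\mathbf k\pm\mathbf Q$. Let $d_{\mathbf q}$ be the distance from $\mathbf q$ to the nearest zero mode, so that $\omega_{\mathbf q}\ge cJd_{\mathbf q}$. Equation (19) gives $\|T(\mathbf k)-T(\mathbf k')\|\le3F_0|t||\mathbf k-\mathbf k'|$. For $|t|\le cJ/6F_0$ we therefore have

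$$E(\mathbf k_*-\mathbf q)\ge E(\mathbf k_*)-3F_0|t|d_{\mathbf q}\ge E(\mathbf k_*)-\omega_{\mathbf q}/2 .$$

Equation (20) then yields $\langle\mathcal N\rangle\le4\nu$ at $\mathbf k_*$. The part $\varphi_\perp$ of $\varphi$ orthogonal to $|\mathrm{AF}\rangle$ thus has norm $O(|t|/J)$, which gives the residue in Eq. (29).

Projecting the eigenvalue equation on the vacuum gives

$$[E(\mathbf k_*)-E_g+3t^*g_{\mathbf k_*}]\langle\mathrm{AF}|\varphi\rangle=\langle\mathrm{AF}|T(\mathbf k_*)|\varphi_\perp\rangle=O(t^2/J).$$

This proves Eq. (29) at $\mathbf k_*$. Finally, the variational principle gives $E(\mathbf k_*)\le E(\mathbf k)\le E_g-3t^*g_{\mathbf k}$. Under the stated condition on $\mathbf k$, this is possible only if $\mathbf k_*=\mathbf k$.

In the rest of the zone, the polaron can lower its energy by emitting a spin wave near $\pm\mathbf Q$. We expect it to be a narrow resonance there, but we have not proved this.

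## V. Time-dependent many-body wave function

We finally consider a hole created at the origin of the infinite lattice at time $\tau=0$. For both amplitudes (7) and (8), its state is

$$e^{-iH\tau}h_0^\dagger|\mathrm{AF}\rangle=e^{-iE_g\tau}\sum_{\mathbf r}\psi_{\mathbf r}(\tau)\,h^\dagger_{\mathbf r}e^{-i\chi_{\mathbf r}}\,\mathcal B_\tau|\mathrm{AF}\rangle+o(1),\tag{30}$$

$$\mathcal B_\tau=e^{-iH_b\tau}e^{i\chi_0}e^{iH_b\tau},\qquad\psi_{\mathbf r}(\tau)=\int_{\rm BZ}\frac{d^2k}{V_{\rm BZ}}\,e^{i\mathbf k\cdot\mathbf r+3it^*g_{\mathbf k}\tau},\tag{31}$$

with $t^*=t\langle Y\rangle_0$. The error tends to zero in norm as $|t|/J\to0$, uniformly on bounded intervals of $|t|\tau$. The proof is given in App. D. For $t=0$, Eq. (30) is the solution of Ref. [5].

The static cloud $e^{-i\chi_{\mathbf r}}$ follows the hole, while the burst $\mathcal B_\tau$ remains centred on the site where the hole was created. The hole density is the free quantum walk $|\psi_{\mathbf r}(\tau)|^2$, with total weight one and not $Z_0$. The collapse of Sec. III does not show up in this limit.

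For the linear amplitude, $t^*$ can be evaluated explicitly. Equation (13) and rotation symmetry imply $\langle A\Delta\rangle_0=0$, so that $\langle a\Delta\rangle_0=-\langle\Delta^2\rangle_0$. A Gaussian average of Eq. (11) then gives

$$\frac{t^*}{t}=(1+w+2D)e^{-D},\qquad D=\tfrac12\langle\Delta^2\rangle_0=\tfrac34\,\overline{\tilde g^2/\Omega}.\tag{32}$$

Since $n_0=\frac34\overline{\tilde g^2/[(1-g)\Omega]}$ and $1-g\le3/2$, we have $D\le\frac32n_0<0.335$. Counting closed lattice paths gives $\overline{\tilde g^2}=1/6$ and $\overline{\tilde g^2\Omega^2}=7/108$. Jensen's inequality then gives $D\ge\frac18\sqrt{18/7}>0.2$. Equation (32) increases with $D$ on this interval, so

$$1.30<t^*/t<1.34 .\tag{33}$$

The dressed hole is thus *lighter* than the bare one, because its cloud rotates the neighbouring spins so as to ease the hopping. For comparison, exact diagonalisation of the $t$-$J$ model gives a delocalisation energy of about $4t$ for $t>0$ [3], close to $3t^*$. This agreement may be partly fortuitous, since $t^*$ depends on the choice of $W_\ell$.

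One statement of Ref. [5] about the burst needs correcting: it does not spare the whole sublattice of the hole. At $t=0$, $\langle P_{\mathbf q}\rangle\propto\tilde g_{\mathbf q}\sin(\omega_{\mathbf q}\tau)/\omega_{\mathbf q}$. Its $\tau^3$ term contains $g_{\mathbf q}^2\tilde g_{\mathbf q}$, which has a nonzero Fourier component at the site $3\boldsymbol\delta$ of that sublattice. Symmetry protects only the sites on the three mirror lines, as for the static texture around a vacancy [17].

## VI. Conclusion and outlook

We extended the exact theory of a static hole in the TAFM to finite hopping. With the usual linear vertex, the ground state energy diverges logarithmically with the system size, with a coefficient that we determined exactly. With the covariant vertex, the static cloud decouples the hole from the Goldstone modes, and the ground state is a localised polaron for every $t/J$. We bounded its residue, found its band for large $J/|t|$, and derived the wave function of a suddenly created hole.

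Two limitations remain. For $t<0$ and $J<11|t|$ we have excluded an orthogonality catastrophe, but we have not shown that the ground state overlaps with the *bare* hole. Also, like Ref. [5], we neglected spin wave interactions and the effect of the missing bonds on the quadratic spin wave Hamiltonian. These corrections, as well as the choice of $F$, matter quantitatively for spin 1/2. It would be interesting to see whether the Coulomb gauge form (10) is a better starting point for including them.

## Appendix A: Momentum space Hamiltonian

The Holstein–Primakoff bosons of Ref. [5] are $s_{\mathbf q}=u_{\mathbf q}b_{\mathbf q}-v_{\mathbf q}b^\dagger_{-\mathbf q}$, with $u_{\mathbf q}\mp v_{\mathbf q}=\mu_{\mathbf q}^{\pm1}$. Hence $X_{\mathbf r}+iP_{\mathbf r}=\sqrt3\,s_{\mathbf r}$ and $\xi_\ell+ia_\ell=\sqrt3(s_{\mathbf r+\boldsymbol\delta}-s^\dagger_{\mathbf r})$. Fourier transforming Eqs. (6) and (7) gives

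$$H=H_b-3t\sum_{\mathbf k}g_{\mathbf k}h^\dagger_{\mathbf k}h_{\mathbf k}-\frac{3\sqrt3\,i}{\sqrt N}{\sum_{\mathbf k,\mathbf q}}'h^\dagger_{\mathbf k+\mathbf q}h_{\mathbf k}\Big[t(\tilde g_{\mathbf k+\mathbf q}s^\dagger_{-\mathbf q}-\tilde g_{\mathbf k}s_{\mathbf q})+\frac J4\tilde g_{\mathbf q}(s_{\mathbf q}+s^\dagger_{-\mathbf q})\Big].$$

The coefficient of $-h^\dagger_{\mathbf k+\mathbf q}h_{\mathbf k}b^\dagger_{-\mathbf q}$ is

$$V_{\mathbf k,\mathbf q}=\frac{3\sqrt3\,i}{\sqrt N}\Big[t(v_{\mathbf q}\tilde g_{\mathbf k}+u_{\mathbf q}\tilde g_{\mathbf k+\mathbf q})+\frac J4(u_{\mathbf q}-v_{\mathbf q})\tilde g_{\mathbf q}\Big],$$

in agreement with Eqs. (7)–(9) of Ref. [5]. Reversing the three vectors $\boldsymbol\delta$ only amounts to $b\to-b$.

## Appendix B: Lower bound on the energy

In this appendix $t$ and $J$ are fixed.

*Bounds on the fields.* Consider Hermitian fields $O_i=o_i+o_i^\dagger$ with $o_i=\sum'f_{i\mathbf q}b_{\mathbf q}$, and the matrix $\sigma_{ij}=\sum'f_{i\mathbf q}f^*_{j\mathbf q}/\omega_{\mathbf q}$. Adding $(o_i-o_i^\dagger)^\dagger(o_i-o_i^\dagger)\ge0$ to $O_i^2$ gives $O_i^2\le4o_i^\dagger o_i+2\langle O_i^2\rangle_0$. Since also $\sum_io_i^\dagger o_i\le\|\sigma\|H_b$,

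$$\sum_iO_i^2\le4\|\sigma\|H_b+2\sum_i\langle O_i^2\rangle_0 .\tag{B1}$$

Call a field regular if its $\sigma$ and its variance are bounded in $N$. A regular field obeys $|O|\le\epsilon H_b+C_\epsilon$ for every $\epsilon>0$.

The $\xi_\ell$ are regular. The fields $P_{\mathbf r}$ have bounded variance, and at fixed separation

$$\sigma_{\mathbf r\mathbf r'}=\frac{1}{2J}\overline{\left(\frac{\cos[\mathbf q\cdot(\mathbf r-\mathbf r')]}{1+2g}\right)}=\frac{\Lambda}{2J}\cos[\mathbf Q\cdot(\mathbf r-\mathbf r')]+O(1),$$

where $\Lambda=\overline{(1+2g)^{-1}}=(\sqrt3/\pi)\ln N+O(1)$. Differences of $P$ within one sublattice are therefore regular, and so is the sum of $P$ around a triangle. For the three corners of a triangle, Eq. (B1) gives

$$\sum_{n=0}^2P_n^2\le L\equiv(3\Lambda/J+C)H_b+C.\tag{B2}$$

A hopping term $Oh^\dagger_{\mathbf r'}h_{\mathbf r}e^{i\vartheta}+\mathrm{H.c.}$ is bounded by $|O|(h^\dagger_{\mathbf r}h_{\mathbf r}+h^\dagger_{\mathbf r'}h_{\mathbf r'})$. Consequently,

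$$H\ge(1-\epsilon)H_b-\frac t2K-C_\epsilon,\qquad K=\sum_\ell\left(ia_\ell h^\dagger_{\mathbf r+\boldsymbol\delta}h_{\mathbf r}+\mathrm{H.c.}\right).$$

All $P_{\mathbf r}$ commute, so they can be treated as numbers in $K$.

*Localisation.* Choose functions $\eta_\alpha(\mathbf r)$ supported on patches of size $R$. They should satisfy $\sum_\alpha\eta_\alpha^2=1$ and $\sum_\alpha[\eta_\alpha(\mathbf r)-\eta_\alpha(\mathbf r')]^2\le C/R^2$ for neighbouring sites. The matrix elements of $K-\sum_\alpha\eta_\alpha K\eta_\alpha$ are those of $K$, multiplied by one half of the last sum. By Eq. (B2), this difference is bounded by $C\sqrt L/R^2$.

In each patch, pick a triangle and let $\bar P_n$ be its three corner fields minus their mean. Replace every $P_{\mathbf r}$ in the patch by the $\bar P_n$ of its sublattice. The changes are regular, so they cost at most $\epsilon H_b+C_{\epsilon,R}$.

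*Periodic fields.* After this replacement, the bond fields take three values $a_n$, with $\sum a_n=0$ and $s^2\equiv\sum a_n^2=\sum\bar P_n^2\le L$. We claim that $\|K\|\le3s$.

Set $s=1$, so that $|a_0a_1a_2|\le1/(3\sqrt6)$. The $3\times3$ Bloch matrix of $K$ has the characteristic polynomial

$$\lambda^3-9|\gamma|^2\lambda\pm54\,a_0a_1a_2\,\mathrm{Im}\,\gamma^3 .$$

It is monotonic for $|\lambda|\ge\sqrt3$. Its roots therefore lie in $[-3,3]$ provided $1-|\gamma|^2\ge\frac{2}{3\sqrt6}|\mathrm{Im}\,\gamma^3|$.

By Eq. (1) we may assume $g\ge0$, and the conditions $1+2g_{\mathbf k\pm\mathbf Q}\ge0$ give $|\tilde g|\le(1-g)/\sqrt3$. Thus

$$1-|\gamma|^2\ge\tfrac23(1-g)\ge\tfrac{2}{\sqrt3}|\tilde g|\ge\tfrac{2}{3\sqrt3}|\mathrm{Im}\,\gamma^3|,$$

which proves the claim.

Collecting terms,

$$H\ge(1-2\epsilon)H_b-\tfrac32|t|(1+C/R^2)\sqrt L-C_{\epsilon,R}.$$

Minimising over $H_b\ge0$ gives

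$$E_0\ge-\frac{27}{16}\,\frac{(1+C/R^2)^2}{1-2\epsilon}\,\frac{t^2}{J}\Lambda-C'_{\epsilon,R}.$$

Taking $N\to\infty$, and then $\epsilon\to0$ and $R\to\infty$, completes the proof of Eq. (15).

## Appendix C: Size of the cloud

We convert smoothness in momentum into decay in position, as in the last paper of Ref. [13]. Constants may depend on $t/J$.

Let $\Phi_{\mathbf q}=\sqrt N\,b_{\mathbf q}\varphi$, and set $\Phi_{\mathbf q}=0$ at the zero modes. By Eq. (20), $\Phi_{\mathbf q}=-\mathcal R_{\mathbf q}\sqrt NG_{\mathbf q}\varphi$, where $\mathcal R_{\mathbf q}$ is the inverse of the operator in square brackets.

We have $\|\mathcal R_{\mathbf q}\|\le C/d_{\mathbf q}$. The resolvent identity shows that $\mathcal R_{\mathbf q}$ changes by at most $Cp/d_{\mathbf q}^2$ under a shift of $\mathbf q$ by $p\le d_{\mathbf q}/2$. By Eqs. (3), (12) and (13), $\sqrt N\beta^{\xi,A}$ is $O(d_{\mathbf q}^{1/2})$ with gradient $O(d_{\mathbf q}^{-1/2})$. The same therefore holds for $\sqrt NG_{\mathbf q}$. Hence

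$$\|\Phi_{\mathbf q}\|^2\le C/d_{\mathbf q},\qquad\|\Phi_{\mathbf q+\mathbf p}-\Phi_{\mathbf q}\|^2\le Cp^2/d_{\mathbf q}^3\quad(p\le d_{\mathbf q}/2).$$

Let $b_{\mathbf r}$ be the Fourier transform of $b_{\mathbf q}$, with $\mathbf r$ measured from the hole. We use the first bound for $d_{\mathbf q}<2p$ and the second elsewhere. Parseval's identity then gives

$$\sum_{\mathbf r}|e^{i\mathbf p\cdot\mathbf r}-1|^2\langle b^\dagger_{\mathbf r}b_{\mathbf r}\rangle=\frac1N\sum_{\mathbf q}\|\Phi_{\mathbf q+\mathbf p}-\Phi_{\mathbf q}\|^2\le Cp.\tag{C1}$$

Let $\mathbf p_1$ and $\mathbf p_2$ generate the momentum grid. If $\mathbf r$ is further than $R$ from the hole, at least one $\mathbf p_i\cdot\mathbf r$ is further than $cR/l$ from $2\pi\mathbb Z$. For that $i$, the average of $|e^{i\mathbf p\cdot\mathbf r}-1|^2$ over $\mathbf p=m\mathbf p_i$ with $0\le m<2\pi l/(cR)$ is at least 1, as follows by summing the geometric series. All these momenta have $p\le C/R$. Averaging Eq. (C1) in this way for $i=1,2$ and adding the results gives Eq. (24).

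## Appendix D: Derivation of the time-dependent wave function

On the infinite lattice, both Hamiltonians generate a unitary evolution, since their vertices are square integrable. We drop $E_g$ and let $\bar T$ denote $T$ with $Y_\ell$ replaced by the real number $y=\langle Y\rangle_0$.

In the frame of Eq. (10), the state on the right of Eq. (30) is $\Psi_0(\tau)=\sum_{\mathbf r}\psi_{\mathbf r}(\tau)h^\dagger_{\mathbf r}\mathcal B_\tau|\mathrm{AF}\rangle$. It evolves with $H_b+\bar T$. By Duhamel's formula, the error is the norm of $\int_0^\tau ds\,e^{i\tilde Hs}(T-\bar T)\Psi_0(s)$. Up to a sign, this is a sum over directed bonds $\mathbf r\to\mathbf r'$ of

$$I=\frac t2\int_0^\tau ds\,\psi_{\mathbf r}(s)\,e^{i\tilde Hs}h^\dagger_{\mathbf r'}(Y-y)\mathcal B_s|\mathrm{AF}\rangle,$$

where $Y$ is $Y_\ell$ or $Y_\ell^\dagger$.

The norm of $(Y-y)\mathcal B_s|\mathrm{AF}\rangle$ is bounded uniformly in $\ell$ and $s$. The exponential series gives $\sum_{\mathbf r}\sup_{s\le\tau}|\psi_{\mathbf r}(s)|\le e^{3|t^*|\tau}$. By dominated convergence, it suffices to show that $I\to0$ for each bond.

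Conjugation with $\mathcal B_s$ shifts $\xi_\ell$, $a_\ell$ and $\Delta_\ell$ by numbers. These are Brillouin zone integrals of integrable functions times $e^{\pm i\omega_{\mathbf q}s}$. Since $\nabla\omega_{\mathbf q}\ne0$ almost everywhere, they vanish for $Js\to\infty$ by the Riemann–Lebesgue lemma. We may therefore replace $(Y-y)\mathcal B_s|\mathrm{AF}\rangle$ by $\mathcal B_s\Phi$, with $\Phi=(Y-y)|\mathrm{AF}\rangle$. The resulting error in $I$ vanishes as $|t|/J\to0$ at bounded $|t|\tau$.

The vector $\Phi$ is orthogonal to $|\mathrm{AF}\rangle$, which is the only zero energy state of $H_b$. For any $\epsilon>0$ there is hence a state $\Theta$ with finitely many spin waves, independent of $t$ and $J$, such that $\|\Phi-H_b\Theta/J\|<\epsilon$. Replacing $\Phi$ by $H_b\Theta/J$ changes $I$ by at most $\epsilon|t|\tau$. Finally,

$$e^{i\tilde Hs}h^\dagger_{\mathbf r'}\mathcal B_sH_b\Theta=-i\frac{d}{ds}\left[e^{i\tilde Hs}h^\dagger_{\mathbf r'}\mathcal B_s\Theta\right]-e^{i\tilde Hs}Th^\dagger_{\mathbf r'}\mathcal B_s\Theta .$$

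The last term and $d\psi_{\mathbf r}/ds$ are both $O(|t|)$. An integration by parts bounds the remaining integral by $C_\epsilon(|t|/J)(1+|t|\tau)$. Taking $|t|/J\to0$ and then $\epsilon\to0$ proves Eq. (30).
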